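\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SL}{SL}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
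\newcommand{\IT}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\BH}{\mathbf H}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\dif}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal degenerations of K-unstable Fano blowups]{Optimal Degenerations of K-unstable Fano Blowups in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit of the K\"ahler-Ricci flow on every Fano manifold obtained by blowing up a smooth quadric along a smooth hypersurface of degree $d\ge2$ in a linear section $H$. In all dimensions, codimensions and degrees, the $\BH$-minimizer is a multiple of $\ord_H$ and the limit is a blowup of the cone over $H$. The only exceptions are the threefolds of family No.~2.23(b). The limits lie in a projective GIT-moduli space of K\"ahler-Ricci solitons. For blowups of other Fano manifolds we give a necessary and sufficient condition for $\ord_H$ to be optimal. We also treat blowups of hypersurfaces in which $H$ is a cone, where minimizers of three different types occur.
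\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Hamilton-Tian conjecture \cite{TZ16,Bam18,CW20}, the normalized K\"ahler-Ricci flow on a Fano manifold $X$ converges to a possibly singular K\"ahler-Ricci soliton (KRS). The limit is reached algebraically in two steps \cite{CSW18,DS20,HL24,BLXZ23}. The unique valuation minimizing the $\BH$-functional of \cite{TZZZ13} degenerates $X$ to a weighted K-semistable pair $(X_0,\xi_0)$, its {\it optimal degeneration}. The limit of the flow is the weighted K-polystable degeneration of this pair. The following problem is recorded in \cite{MW24}. \vspace{0.3em}

\noindent{\bf Tian Problem.} Determine the optimal degeneration of a given K-unstable Fano manifold. \vspace{0.3em}

\noindent
Answers are known for group compactifications and spherical manifolds \cite{LL23,WZ}. Miao and Wang \cite{MW24} solved the problem for family No.~2.23, the blowups of the quadric threefold along an elliptic quartic curve contained in a hyperplane section $H$. The minimizer is a multiple of $\ord_H$ when $H$ is smooth (No.~2.23(a)), and a multiple of the order of vanishing at the vertex when $H$ is a cone (No.~2.23(b)). Wang \cite{Wan24a,Wan24b} extended the first case to other weight functions. These proofs depend on the geometry of curves on the surface $H$.

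In this paper we remove the restrictions on the dimension, the codimension and the degree. Let $Q\subset\IP^{n+1}$ be a smooth quadric, and let $C\subset Q$ be a smooth complete intersection of $k\ge1$ hyperplanes and a hypersurface of degree $d\ge2$. (For the spherical case $d=1$, see \cite{Del22}.) The hyperplanes cut out a quadric $H$ of dimension $m=n-k$, which is smooth or has one singular point. The blowup $X=\Bl_CQ$ is Fano if and only if $n>kd$. Let $Q_0\subset\IP^{n+1}$ be the cone over $H$ with vertex $\IP^{k-1}$, and put $X_0=\Bl_CQ_0$.

\begin{thm}\label{thm:main}
Let $n>kd$. Then $X=\Bl_CQ$ is K-unstable. Unless $X$ belongs to No.~2.23(b), its $\BH$-minimizer is $\xi_0\cdot\ord_H$, with $\xi_0>0$ given by \eqref{eq:c0}, and $(X_0,\xi_0)$ is weighted K-polystable. Hence the K\"ahler-Ricci flow on $X$ converges to a KRS on $X_0$.

The same holds for the blowup of $\IP^n$ along any smooth complete intersection $C$ of a quadric $H=\{q=0\}$ and a hypersurface of degree $4\le d\le n$, with $Q_0=\{q=0\}\subset\IP(1^{n+1},2)$.
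\end{thm}

In particular, the $\BH$-invariant is constant in each of these families when $n\ge4$. The jump found in \cite{MW24} happens only in dimension three.

The first step of the proof works in the following generality.

\begin{itemize}
\item[$(*)$] $Y$ is a Fano manifold of dimension $n=m+k$, where $m\ge2$ and $k\ge1$, and $L$ is an ample line bundle with $-K_Y\sim(\iota+ka)L$. Sections $u_1,\dots,u_k$ of $aL$ and $f$ of $dL$ cut out a smooth subvariety $C$ of codimension $k+1$. The positive integers $a,d,\iota$ satisfy $d\ge2a$ and $\iota>k(d-a)$. We put $H=\{u_1=\dots=u_k=0\}$ and $X=\Bl_CY$.
\end{itemize}
For $k=1$ these include the K-unstable Fano manifolds of Fujita \cite[Lemma 9.9]{Fuj16}. In both parts of Theorem \ref{thm:main} we have $\iota=m$. Write $s_\pm=\max\{\pm s,0\}$, and set
\[
\ell(s)=\iota-as-ds_-,\qquad \rho(s)=(s+k)^{k-1}\ell(s)^m\qquad(-k\le s\le\iota/a).
\]
Let $\IE_\xi$ be the mean for the probability measure proportional to $e^{-\xi s}\rho(s)\dif s$. We define real numbers $\xi_0$ and $c_0$ by
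\begin{equation}\label{eq:c0}
\IE_{\xi_0}[s]=0,\qquad c_0=\IE_{\xi_0}[s_+]=\IE_{\xi_0}[s_-].
\end{equation}

\begin{thm}\label{thm:criterion}
Under $(*)$, $X$ is a K-unstable Fano manifold. Its $\BH$-minimizer is a multiple of $\ord_H$ if and only if $(H,c_0C)$ is K-semistable. In that case the minimizer is $\xi_0\cdot\ord_H$, and the optimal degeneration is weighted K-polystable if and only if $(H,c_0C)$ is K-polystable.
\end{thm}

\begin{cor}\label{cor:general}
Under $(*)$, suppose that $H$ is K-semistable, and that $C$ is K-semistable if it is Fano. Then $\xi_0\cdot\ord_H$ is the $\BH$-minimizer. If $H$ is K-stable, the optimal degeneration is the limit of the flow.
\end{cor}

For the K-stability of general complete intersections, see \cite{CDD26}. Theorem \ref{thm:main} has no stability hypothesis on $C$, and it allows $H$ to be K-unstable. To prove it we show that a degeneration $Z$ of $m$-dimensional quadrics with $\delta(Z)>\frac m{m+1}$ is again a quadric (Proposition \ref{prop:rigid}). The estimate $c_0d<\frac m{m+1}$ puts us in this range. The argument studies the image of the limiting hyperplane system, as is also done for quartic hypersurfaces in \cite{LX26}.

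We can also describe the moduli space of the limits. Let $\CU$ be the space of pairs $(H,C)$, where $H=\{q=0\}\subset\IP^{m+1}$ is a normal quadric and $C\in|\CO_H(d)|$ is arbitrary. Let $\Ch_C$ be the Chow form of $C$, and let $\CP$ be the closure of the set of points $([q],[\Ch_C])$. For $0<cd<\frac m{m+1}$ we linearize the action of $\SL_{m+2}$ on $\CP$ by the ample $\IR$-line bundle
\[
\Lambda_c=\CO\Big(\frac{m+2-mcd}{m+1},\,c\Big).
\]

\begin{thm}\label{thm:moduli}
Let $a=1$, $d\ge2$ and $\iota=m>k(d-1)$. For $(H,C)\in\CU$, the pair $(\Bl_CQ_0,\xi_0)$ is weighted K-semistable (weighted K-polystable) if and only if $(H,C)$ is GIT-semistable (GIT-polystable) for $\Lambda_{c_0}$. The isomorphism classes of these KRS Fano varieties are in bijection with the points of the projective variety $\CP/\!\!/_{\Lambda_{c_0}}\SL_{m+2}$.
\end{thm}

This extends the moduli space of biconic curves in \cite{MW24}. For $m=2$, GIT problems of this kind were studied in \cite{LO21,ADL23}.

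Although No.~2.23(b) is isolated among blowups of quadrics, it has infinitely many analogues in higher degree. Under $(*)$, let $Y\subset\IP^{n+1}$ be a hypersurface of degree $b\ge2$, with $L=\CO(1)$ and $k=a=1$. Suppose that $H$ is a cone with vertex $o$ over $V=\{F_0=0\}\subset\IP^m$. Choose coordinates $[u,x_0,\dots,x_m,w]$ with $H=\{u=F_0(x)=0\}$. For $\xi,\zeta\ge0$, the weights $(\xi+b\zeta,\zeta,\dots,\zeta,0)$ induce a valuation $v_{\xi,\zeta}$, with $v_{1,0}=\ord_H$ and $v_{0,1}=\ord_o$. Put
\[
\Phi(\xi,\zeta)=\int_{-1}^{\iota}\int_{ds_-}^{\iota-s}e^{-\xi s-\zeta z}(\iota-s-y)^{m-1}\,\dif y\,\dif s,\qquad z=(b-1)s-y+1.
\]

\begin{thm}\label{thm:cone}
Suppose that $V$ is K-semistable, and that $C$ is K-semistable if it is Fano. Then the $\BH$-minimizer of $X$ is $v_{\xi,\zeta}$, where $(\xi,\zeta)$ minimizes $\Phi$ on $\IR_{\ge0}^2$. Each of the three cases $\zeta=0$, $\xi=0$ and $\xi\zeta>0$ occurs in all sufficiently large dimensions.
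\end{thm}

Finally, \cite[Question 1.1]{MW24} asks when the $\delta$-invariant and the $\BH$-invariant have proportional minimizers.

\begin{thm}\label{thm:delta}
Assume $(*)$ with $k=1$. If the $\BH$-minimizer is a multiple of $\ord_H$, then $\ord_H$ computes $\delta(X)$. For every $X=\Bl_CQ$ with $k=1$ and $2\le d<n$,
\[
\delta(X)=\frac{(n+1)(d-1)\big(d(n-1)^n-(n-d)^n\big)}{(n+1)d(d-1)(n-1)^n+d(d-2)(n-1)^{n+1}+(n-d)^{n+1}}.
\]
\end{thm}

The first assertion can fail for $k=3$ (Remark \ref{rmk:k3}). Apart from Theorem \ref{thm:cone}, we do not determine the minimizer when $(H,c_0C)$ is K-unstable.

\section{Preliminaries}

We work over $\IC$. The integer $p$ is always sufficiently divisible.

\subsection{Optimal degenerations}

Let $X$ be a normal projective variety with $-K_X$ ample and $\IQ$-Cartier, acted on by a torus $\IT$. Let $R_p=H^0(X,-pK_X)=\bigoplus_\alpha R_{p,\alpha}$ be the canonical weight decomposition. A real cocharacter $\xi$ of $\IT$ gives the weight function $g(\alpha)=e^{-\la\alpha,\xi\ra}$. For a $\IT$-invariant divisorial valuation $v$, choose a basis of each $R_{p,\alpha}$ compatible with $v$. Then $S^g(v)$ is the limit of the average of $v/p$ over these bases, each element being weighted by $g(\alpha/p)$. Put $\beta^g(v)=A_X(v)-S^g(v)$.

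We use the valuative criterion of \cite{HL23,BLXZ23}; see also \cite[Section 2.3]{MW24}. The pair $(X,\xi)$ is {\it weighted K-semistable} if $\beta^g(v)\ge0$ for all such $v$. It is {\it weighted K-polystable} if, in addition, equality holds only when $v$ is induced, up to scaling, by a one-parameter subgroup of $\Aut(X)$ commuting with $\IT$. Semistability forces $X$ to be klt, since $S^g>0$. It also forces the weighted barycenter of the weights $\alpha/p$ to tend to zero.

\begin{thm}[{\cite[Theorem 5.3]{HL24}, \cite[Theorems 1.2 and 1.3]{BLXZ23}}]\label{thm:HL}
Let $X$ be a Fano manifold with anticanonical ring $R$. A quasi-monomial valuation $v$ is the $\BH$-minimizer if and only if $\gr_vR$ is finitely generated and $\Proj\gr_vR$, with the vector field induced by $v$, is weighted K-semistable. This pair admits a KRS if and only if it is weighted K-polystable.
\end{thm}

In the polystable case the pair is the limit of the flow \cite{CSW18,DS20,HL24}.

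\subsection{Log pairs with a real coefficient}\label{sec:pairs}

Let $H$ be a normal projective variety of dimension $m$, let $L$ be an ample line bundle with $-K_H\sim\iota L$, and let $C=\{f=0\}\in|dL|$. For a divisorial valuation $\mu$ and $0\le c\le\iota/d$, put
\[
\beta_c(\mu)=A_H(\mu)-c\,\mu(C)-(\iota-cd)\,S(L;\mu),
\]
where $S(L;\mu)$ is the expected vanishing order. We call $(H,cC)$ {\it K-semistable} if $\beta_c\ge0$, and {\it K-stable} if $\beta_c>0$. We call it {\it K-polystable} if $\beta_c\ge0$, with equality only for valuations induced by one-parameter subgroups of $\Aut(H,C)$. For rational $0<c<\iota/d$ these are the usual notions \cite{Fuj19,Li17,BX19}. Note that $\beta_c$ is affine in $c$.

We use the following facts. In (K1)--(K3) all coefficients are rational.
\begin{itemize}
\item[(K1)] In $\IQ$-Gorenstein families of log Fano pairs, $\delta$ is lower semicontinuous and K-semistability is open \cite{BL22,BLX22}.
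\item[(K2)] Let $V$ be a K-semistable Fano manifold of dimension $m-1$, and let $M$ be a line bundle with $-K_V\sim_\IQ rM$, $0<r\le m$. The projective cone over $(V,M)$, with boundary $(1-\frac rm)V_\infty$, is K-semistable \cite[Theorem 1.4]{ZZ22}.
\item[(K3)] If a log Fano pair has $\delta\le1$, then $\delta$ is computed by a divisor. It induces a non-trivial special test configuration, with Futaki invariant $\le0$, whose central fiber has the same $\delta$. K-moduli spaces are proper, and K-polystable pairs admit weak K\"ahler-Einstein metrics. See \cite{BLZ22} and \cite[Theorems 1.2, 1.3 and 1.6]{LXZ22}.
\item[(K4)] If $(H,cC)$ is K-semistable for a real $c<\iota/d$, every normal ample test configuration has Futaki invariant $\Fut_c\ge0$.
\end{itemize}
Here (K4) follows from the inequality $\Fut_c\ge\sum_Em_E\beta_c(v_E)$, where $\sum_Em_E\delta_{v_E}$ is the Monge-Amp\`ere measure of the test configuration. For rational $c$ this inequality follows from \cite[Lemma 5.17 and Section 7]{BHJ17}. In the notation used there,
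\[
\Fut_c\ge\sum_Em_E\big(A_{H,cC}(v_E)+\phi(v_E)\big)-E^{\rm NA}(\phi),\qquad E^{\rm NA}(\phi)\le S(v_E)+\phi(v_E).
\]
The measure does not depend on $c$, and $\Fut_c$ and $\beta_c$ are affine in $c$. So the inequality holds for real $c$.

\begin{lem}\label{lem:ends}
Suppose that $H$ is klt, $m\ge2$, and $C$ is smooth. Then $\beta_c\ge0$ in each of the following cases:
\begin{enumerate}
\item $d\ge\iota$ and $c=\iota/d$;
\item $d<\iota$, $C$ is K-semistable, and $c=1-\frac{\iota-d}{dm}$;
\item $H\subset\IP^{m+1}$ is the cone over a smooth K-semistable Fano hypersurface of degree $b\ge2$, $L=\CO(1)$, and $cd=\frac{b-1}m$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $C$ lies in the smooth locus of $H$, so $(H,C)$ is lc. This gives (1). In (2), $\ord_C$ degenerates $(H,C)$ to the cone over $(C,dL|_C)$ and its section at infinity. In (3), the $\IG_m$-action on $H$ degenerates $C$ to $d$ times the section at infinity. In both cases we apply (K2) and (K1).
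\end{proof}

\subsection{Reduction to the quotient}

The next lemma is a form of \cite[Theorem 1.6]{Wan24a}; compare also \cite{Mal24}. We give a proof because we need the formulas, and our torus need not be maximal.

Let $(H,L,C)$ be as in Section \ref{sec:pairs}. Let $X'$ be a normal projective variety with $-K_{X'}$ ample and $\IQ$-Cartier, acted on by $\IT=\IG_m^k$. Suppose that $X'$ is equivariantly birational to the total space of $\bigoplus_iL^{a_i}$ over $H$. A local generator of $L$ gives fiber coordinates $z_1,\dots,z_k$ and a local generator $\omega_H$ of $K_H$. Put $\omega=\omega_H\wedge\bigwedge_i\dif z_i/z_i$. An element of $R_{p,\alpha}$ has the form $\varphi z^\alpha\omega^{-p}$, where $\varphi$ represents a rational section of $(p\iota-\sum a_i\alpha_i)L$. Assume that, under this identification, every non-zero weight space is of the form
\begin{equation}\label{eq:complete}
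R_{p,\alpha}=f^{j}\cdot H^0(H,lL),\qquad j=j(p,\alpha)\ge0,\quad l=p\iota-\textstyle\sum a_i\alpha_i-dj.
\end{equation}
Let $\bar\alpha,\bar\jmath,\bar l$ be the limits, along a subsequence if necessary, of the averages of $\alpha/p,j/p,l/p$ with weights $g(\alpha/p)\dim R_{p,\alpha}$.

A $\IT$-invariant divisorial valuation $v$ restricts to a divisorial or trivial valuation $\mu$ on $\IC(H)$. Choose the generator of $L$ at the center of $\mu$, and put $\eta_i=v(z_i)$. Then
\[
v\Big(\sum\varphi_\alpha z^\alpha\Big)=\min_\alpha\big(\mu(\varphi_\alpha)+\la\alpha,\eta\ra\big),
\]
and every divisorial $\mu$ occurs \cite[Section 4]{BHJ17}.

\begin{lem}\label{lem:reduction}
Let $\theta=v({\rm div}_{X'}\,\omega)$. Then
\[
A_{X'}(v)=A_H(\mu)-\theta,\qquad S^g(v)=\la\bar\alpha,\eta\ra+\bar\jmath\,\mu(C)+\bar l\,S(L;\mu)-\theta.
\]
In particular, if $\bar\alpha=0$, then $\beta^g(v)=\beta_{\bar\jmath}(\mu)$.
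\end{lem}

\begin{proof}
The number $A(v)+v({\rm div}\,\omega)$ is the same on all birational models. Write $\mu=r\ord_D$, with $r\ge0$ and $D$ a prime divisor on a resolution $H'$ of $H$. Take the model $H'\times(\IP^1)^k$, with toric boundary $\partial$ in the second factor. Near the center of $v$ we have ${\rm div}\,\omega=A_H(D)D-(D+\partial)$, and $v$ is an lc place of $D+\partial$. So the number is $A_H(\mu)$.

The section $f^j\varphi z^\alpha\omega^{-p}$ has value $j\mu(C)+\mu(\varphi)+\la\alpha,\eta\ra-p\theta$. The mean of $\mu(\varphi)$ over a compatible basis of $H^0(H,lL)$ is $lS(L;\mu)+o(p)$, uniformly in $\alpha$. Averaging gives the second formula. If $\bar\alpha=0$, then $\bar l=\iota-d\bar\jmath$.
\end{proof}

\section{The $\ord_H$-degeneration}

\subsection{The central fiber}\label{sec:fiber}

Assume $(*)$. We have $-K_X=(\iota+ka)L-kE$, where $E$ is the exceptional divisor. The class $dL-E$ is semiample and $\iota+ka>kd$, so $X$ is Fano. This inequality is also necessary, as one sees from the strict transform of a curve in $H$.

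The scheme $H$ is a complete intersection which is smooth along the ample divisor $C$. So it has isolated singularities and is normal, and $-K_H\sim\iota L$. The section ring $R_Y$ of $L$ is Cohen-Macaulay by Kodaira vanishing. Hence $u_1,\dots,u_k,f$ is a regular sequence, $R_Y/(u)$ is the section ring $R_H$ of $(H,L)$, and $H$ is connected. Put $I=(u,f)$. The rings $R_Y/I^j$ are Cohen-Macaulay, so the ideals $I^j$ are saturated and
\[
H^0(X,-pK_X)=(I^{pk})_{p(\iota+ka)}.
\]

The valuation $\ord_H$ is the $(u)$-adic order, and $\gr R_Y=R_H[u_1,\dots,u_k]$. Let $I_0=(u,f|_H)$ in this ring. The initial ideal of $I^j$ contains $I_0^j$. The two have the same Hilbert function, because $I$ and $I_0$ are generated by regular sequences of the same degrees. So they are equal. Put
\[
Y_0=\Proj R_H[u_1,\dots,u_k],\qquad X_0=\Bl_CY_0.
\]
Outside a vertex $\IP^{k-1}$, $Y_0$ is the total space of $(L^a)^{\oplus k}$, and $C$ lies in the zero section. Over this part, $X_0$ is covered by charts $U\times\IA^k$ and $\{f=z_1y\}\times\IA^{k-1}$, where $U\subset H$ is open and $\{f=z_1y\}\subset U\times\IA^2$. Thus $X_0$ is normal and $-K_{X_0}=(\iota+ka)L-kE$ is ample. As above, its anticanonical ring is $\bigoplus_p(I_0^{pk})_{p(\iota+ka)}$. Therefore $\ord_H$ degenerates $X$ to $X_0$.

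The construction and these properties of $X_0$ only use that $H$ is normal, $-K_H\sim\iota L$, and $R_H$ is Cohen-Macaulay. In particular they apply to any $(H,C)\in\CU$.

The torus $\IT=\IG_m^k$ scales the $u_i$. The sections of weight $\alpha$ are those whose $u$-part is $\prod u_i^{\alpha_i+p}$. With $s=\sum\alpha_i/p$, condition \eqref{eq:complete} holds with
\begin{equation}\label{eq:weights}
\alpha_i\ge-p,\qquad j=ps_-,\qquad l=p\,\ell(s).
\end{equation}
The limiting distribution of $s$ is therefore proportional to $\rho(s)\dif s$. The valuation $\xi\cdot\ord_H$ induces the vector $(\xi,\dots,\xi)$, which we also call $\xi$. Its weight function is $e^{-\xi s}$, and by symmetry
\begin{equation}\label{eq:means}
\bar\alpha_i=\IE_\xi[s]/k,\qquad\bar\jmath=\IE_\xi[s_-],\qquad\bar l=\IE_\xi[\ell].
\end{equation}
On $X$ we have $A_X(\ord_H)=k$ and $S(\ord_H)=k+\IE_0[s]$.

\subsection{The soliton candidate}

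\begin{lem}\label{lem:c0}
\begin{enumerate}
\item $\IE_0[s]>0$. So \eqref{eq:c0} has a unique solution, and $\xi_0>0$.
\item $0<c_0d<\frac\iota{m+1}$.
\item If $\iota=m\ge3$, then $c_0d>\frac13$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $d\ge2a$, we have $\rho(s)\ge\rho(-s)$ for $0\le s\le k$, and $\iota/a>k$. So $\IE_0[s]>0$. The function $\IE_\xi[s]$ is strictly decreasing in $\xi$ and tends to $-k$.

(2) Write $\IE=\IE_{\xi_0}$, and let $\nu$ be its density. Then
\[
\frac{\nu'}\nu=\frac{k-1}{s+k}+m\frac{\ell'}\ell-\xi_0,\qquad s\ell'=\ell-\iota,\qquad\IE[\ell]=\iota-c_0d.
\]
We integrate $(s\nu)'$ and apply Jensen's inequality twice:
\[
0\le k\nu(-k)=1+\IE\Big[\frac{(k-1)s}{s+k}\Big]+m-m\iota\,\IE\Big[\frac1\ell\Big]<m+1-\frac{m\iota}{\iota-c_0d}.
\]
This is the upper bound.

(3) Let $P_\pm$ be the probability of $\pm s>0$. Since $m>k(d-a)$, the function $m(s+k)/\ell$ is at most $k$ for $s<0$, and at least $k$ for $s>0$. We integrate $((s+k)\nu)'$ over the whole interval, $(s\ell\nu)'$ over $s>0$, and $(s(s+k)\nu)'$ over $s<0$. All boundary terms vanish, and we get
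\begin{align*}
k\xi_0&=k+\IE\Big[\frac{m(s+k)}\ell\,\ell'\Big]\le k(1+d-a-dP_+),\\
mP_+-(m+2)ac_0&=\int_{s>0}\Big(\xi_0-\frac{k-1}{s+k}\Big)s\ell\,\nu\,\dif s\le m\xi_0c_0,\\
kP_--(k+1)c_0&=\int_{s<0}\Big(\frac{m(d-a)}\ell-\xi_0\Big)|s|(s+k)\,\nu\,\dif s\le k(d-a)c_0.
\end{align*}
The density $\nu$ is log-concave with mean zero, so $P_+\ge e^{-1}>\frac13$ by Gr\"unbaum's inequality \cite[Lemma 5.4]{LV07}. The first line gives $\xi_0<1+\frac23d-a$. The other two then give
\[
1=P_++P_-\le c_0\Big(d+2+\frac{2a}m+\xi_0\Big)<c_0\Big(\frac53d+3-a+\frac{2a}m\Big)\le c_0\,\frac{5d+8}3\le3c_0d.\qedhere
\]
\end{proof}

\subsection{Weighted K-stability of $(X_0,\xi_0)$}

\begin{prop}\label{prop:equiv}
The pair $(X_0,\xi_0)$ is weighted K-semistable (weighted K-polystable) if and only if $(H,c_0C)$ is K-semistable (K-polystable).
\end{prop}

\begin{proof}
By \eqref{eq:means} and Lemma \ref{lem:reduction}, $\beta^g(v)=\beta_{c_0}(\mu)$. This settles semistability. For polystability, it suffices to show that $v$ comes from a one-parameter subgroup commuting with $\IT$ if and only if $\mu$ comes from a possibly trivial one-parameter subgroup of $\Aut(H,C)$.

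Suppose that $\mu$ comes from $\IG_m\to\Aut(H,C)$. After linearizing $L$, the torus $\IT\times\IG_m$ acts on $X_0$. The valuation $v$ is invariant under this torus and trivial on its field of invariants $\IC(H)^{\IG_m}$. So $v$ is induced by a one-parameter subgroup of $\IT\times\IG_m$.

Conversely, a one-parameter subgroup commuting with $\IT$ preserves every $R_{p,\alpha}$. It therefore acts on $H=\Proj\bigoplus_pR_{p,0}$, and if it induces $v$, then this action induces $\mu$. It preserves $C$, since by \eqref{eq:weights} $C$ is the base scheme of $R_{p,\alpha}\cdot R_{p,-\alpha}\subset R_{2p,0}$ for $\alpha=(1,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:c0}(1), $S(\ord_H)>A_X(\ord_H)$. So $X$ is K-unstable and its $\BH$-minimizer is non-trivial. By Theorem \ref{thm:HL}, $\xi\cdot\ord_H$ is the minimizer if and only if $(X_0,\xi)$ is weighted K-semistable. This forces $\bar\alpha=0$, that is, $\xi=\xi_0$. Now apply Proposition \ref{prop:equiv}.
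\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $c^+$ be the coefficient in Lemma \ref{lem:ends}(1) or (2), so that $\beta_{c^+}\ge0$. We claim that $c_0<c^+$. In case (1) this is clear from Lemma \ref{lem:c0}(2). In case (2) we have $\iota\le m+1$, since the index of $Y$ is at most $n+1$. Hence $c_0<\frac1d\le\frac12\le c^+$. Now $\beta_{c_0}$ is a convex combination of $\beta_0$ and $\beta_{c^+}$ with positive coefficients, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Optimal degenerations of blowups of quadrics}

In this section $m\ge2$, $d\ge2$, and $H\subset\IP^{m+1}$ is a quadric.

\subsection{Degenerations of quadrics}

We need a consequence of the slope semistability of the tangent sheaf. Results of this type are proved in \cite{Li21,DGP24,Dai26,HI26}. We include a proof of the version we use, by the usual approximation and Bochner argument.

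\begin{lem}\label{lem:slope}
Let $(Z,\Delta)$ be a K-stable log Fano pair of dimension $m$. Let $\pi:\tZ\to Z$ be a log resolution and $P=-\pi^*(K_Z+\Delta)$. If $M$ is a line bundle with $H^0(\tZ,\Omega^r_{\tZ}\otimes M)\ne0$, then $M\cdot P^{m-1}\ge\frac rmP^m$.
\end{lem}

\begin{proof}
Write $K_{\tZ}+\sum b_iD_i=-P$, where the $D_i$ are the exceptional divisors and the components of $\pi_*^{-1}\Delta$. Let $U$ be their complement. We have $b_i<1$, and $D_i\cdot P^{m-1}=0$ if $b_i<0$. Choose hermitian metrics on $\CO(D_i)$, with curvature $\theta_i$, for which the defining sections satisfy $|s_i|\le1$. Fix a smooth semipositive form $\omega_0\in c_1(P)$. By (K3) and \cite{BBEGZ19}, there is a bounded $\omega_0$-psh function $\varphi$, smooth on $U$, such that $\omega=\omega_0+dd^c\varphi$ satisfies
\[
\omega^m=e^{-\varphi}\prod|s_i|^{-2b_i}\,\Omega.
\]
Here $\Omega$ is a smooth volume form with $\Ric\Omega=\omega_0+\sum b_i\theta_i$.

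Choose a K\"ahler form $\omega_1$ with $\omega_1>\sum\theta_i$ and $\omega_1>-\theta_i$ for all $i$. Choose a smooth convex function $\chi$ which is constant near $-\infty$ and is the identity on $[\inf\varphi-1,\infty)$. For $0<\ep<1$ put
\[
\psi_\ep=\chi\Big(\varphi+\ep\sum\log|s_i|^2\Big),\qquad\alpha_\ep=\omega_0+\ep\omega_1+dd^c\psi_\ep.
\]
The functions $\psi_\ep$ are smooth on $\tZ$ and uniformly bounded, and $\alpha_\ep$ is K\"ahler because $0\le\chi'\le1$. On $U$ we have $\psi_\ep\to\varphi$ and $\alpha_\ep\to\omega$ pointwise. By Yau's theorem there is a K\"ahler form $\omega_\ep\in[\alpha_\ep]$ with
\[
\omega_\ep^m=C_\ep e^{-\psi_\ep}\prod(|s_i|^2+\ep)^{-b_i}\,\Omega.
\]
Dominated convergence gives $C_\ep\to1$. So $\omega_\ep^m\to\omega^m$ pointwise on $U$.

Let $\mathsf a_\ep$ and $\mathsf g_\ep$ be the arithmetic and geometric means of the eigenvalues of $\alpha_\ep$ with respect to $\omega_\ep$. Then $\mathsf g_\ep\to1$ on $U$, and $\int\mathsf a_\ep\omega_\ep^m\to P^m=\int_U\omega^m$. By Fatou's lemma, $\int(\mathsf a_\ep-\mathsf g_\ep)\omega_\ep^m\to0$. So along a sequence $\ep\to0$, all eigenvalues tend to $1$ and $\omega_\ep\to\omega$ almost everywhere.

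Put $\kappa_\ep=\max_i\frac\ep{|s_i|^2+\ep}$. Since $\varphi$ is bounded, $\int\omega_1\wedge\omega_\ep^{m-1}\to[\omega_1]\cdot P^{m-1}=\int_U\omega_1\wedge\omega^{m-1}$. Fatou's lemma for $(1-\kappa_\ep)\,\omega_1\wedge\omega_\ep^{m-1}$ then gives $\int\kappa_\ep\omega_1\wedge\omega_\ep^{m-1}\to0$. The forms $\theta_{i,\ep}=\theta_i+dd^c\log(|s_i|^2+\ep)$ satisfy $\theta_{i,\ep}\ge-\kappa_\ep\omega_1$. Hence
\[
\Ric\omega_\ep=\alpha_\ep-\ep\omega_1+\sum b_i\theta_{i,\ep}\ge\alpha_\ep-\gamma_\ep,
\]
where
\[
\gamma_\ep=\ep\omega_1+\sum_{b_i>0}b_i\kappa_\ep\omega_1+\sum_{b_i<0}|b_i|(\theta_{i,\ep}+\kappa_\ep\omega_1)\ge0,\qquad\int\gamma_\ep\wedge\omega_\ep^{m-1}\to0.
\]

Let $\Sigma_r$ denote the sum of the $r$ smallest eigenvalues with respect to $\omega_\ep$, and let $\Theta$ be the curvature of a metric on $M$. For a non-zero section $\sigma$ of $\Omega^r_{\tZ}\otimes M$ and $t>0$, the Bochner inequality reads
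\[
\tr_{\omega_\ep}dd^c\log(|\sigma|^2+t)\ge\frac{|\sigma|^2}{|\sigma|^2+t}\big(\Sigma_r(\Ric\omega_\ep)-\tr_{\omega_\ep}\Theta\big).
\]
Integrating and letting $t\to0$ gives $m\,M\cdot[\omega_\ep]^{m-1}\ge\int(\Sigma_r(\alpha_\ep)-\tr_{\omega_\ep}\gamma_\ep)\,\omega_\ep^m$. By Fatou's lemma, the lower limit of the right side is at least $rP^m$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\CZ\to B$ be a $\IQ$-Gorenstein family of klt Fano varieties over a smooth curve, which over $B\setminus\{0\}$ is a family of quadrics in $\IP^{m+1}$. Suppose that the central fiber $Z$ has $\delta(Z)>\frac m{m+1}$. Then the closure $\CL$ of a hyperplane section is Cartier, and it embeds $\CZ$ as a family of quadrics in a $\IP^{m+1}$-bundle over $B$.
\end{prop}

\begin{proof}
The fibers are integral, so $m\CL\sim-K_{\CZ/B}$ locally over $B$. Thus $\CL$ is $\IQ$-Cartier and relatively ample. As $\CZ$ is klt, the sheaves $\CO(j\CL)$ are Cohen-Macaulay \cite[Corollary 5.25]{KM98}. They therefore restrict to $\CO_Z(jL)$, for a Weil divisor $L$ with $-K_Z\sim mL$. By Kawamata-Viehweg vanishing, their direct images commute with base change for $j\ge0$. So the domain $\bigoplus_jH^0(Z,jL)$ has the Hilbert function of a quadric, and $L^m=2$.

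Let $W\subset\IP^{m+1}$ be the closure of the image of $|L|$, and let $r=\dim W\ge1$. Then $W$ is non-degenerate and lies on a quadric. If $r=m$, then $W$ is a quadric, and its coordinate ring is all of $\bigoplus_jH^0(Z,jL)$ by comparison of Hilbert functions. The proposition then follows from Nakayama's lemma. We assume $r\le m-1$ and derive a contradiction.

{\bf Step 1.} Put $\lambda=\frac{m^2}{m+1}>m-1$. By assumption,
\begin{equation}\label{eq:AS}
A_Z(\mu)\ge\lambda S(L;\mu)\quad\text{for all divisorial }\mu.
\end{equation}
Let $\Delta=\frac1{p(m+1)}D_p$, for a general $D_p\in|-pK_Z|$. Since $(Z,D_p)$ is lc, $A_{Z,\Delta}\ge(1-\frac1p)A_Z$. Also $-(K_Z+\Delta)\sim_\IQ\lambda L$. So $(Z,\Delta)$ is K-stable for large $p$.

Choose a resolution $W_r\to W$, with hyperplane class $h$, and a log resolution $\tZ$ of $(Z,\Delta)$ which maps to $W_r$. We omit pullbacks from the notation, and put $\deg M=\frac12M\cdot L^{m-1}$ on $\tZ$. Then $\deg h\le\deg L=1$, and Lemma \ref{lem:slope} says
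\begin{equation}\label{eq:slope}
H^0(\tZ,\Omega^i_{\tZ}\otimes M)\ne0\quad\Longrightarrow\quad\deg M\ge i\lambda/m.
\end{equation}

{\bf Step 2.} We show that $W$ has minimal degree. A non-zero section of $K_{W_r}+(r-1)h$ would give $r-1\ge r\lambda/m$ by \eqref{eq:slope}, so $\lambda\le m-\frac mr<m-1$. Hence there is no such section.

Let $W_r\supset\dots\supset W_1$ be cut out by general members of $|h|$. We have $H^1(\CO_{W_r})=0$, since $H^1(\CO_{\tZ})=0$. Kawamata-Viehweg vanishing gives $H^1(\CO_{W_j})=0$ for $j\ge2$. Therefore $H^1(K_{W_j}+(j-2)h)=0$, by vanishing for $j\ge3$ and by duality for $j=2$. So $H^0(K_{W_r}+(r-1)h)$ surjects onto $H^0(K_{W_1})$, and $W_1\cong\IP^1$. It follows that $h^0(W_r,h)=\deg W+r$, where $\deg W$ is the degree in $\IP^{m+1}$. On the other hand $h^0(W_r,h)\le h^0(Z,L)=m+2$. Thus $W$ has minimal degree $m+2-r\ge3$. By \cite{EH87}, it is a Veronese surface, a cone over one, or a rational normal scroll $S(a_1,\dots,a_r)$ with $a_i\ge0$ and $\sum a_i\ge3$.

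{\bf Step 3.} Suppose that the ratio of two sections of $L$ is the $i$-th power of a non-constant rational function. Then $L-iD$ is linearly equivalent to an effective divisor, for some prime divisor $D\subset Z$. So $S(L;D)\ge\frac i{m+1}$, and \eqref{eq:AS} gives $\lambda\le\frac{m+1}i$. If $m=2$, then $W$ is a twisted cubic, and $i=3$ gives a contradiction. If $m\ge3$, then $i=2$ gives a contradiction. This excludes the Veronese case and all scrolls with some $a_j\ge2$.

{\bf Step 4.} In the remaining case at least three of the $a_j$ equal $1$. So $m\ge4$, and a subsystem of $|L|$ maps $Z$ onto the Segre variety $\IP^1\times\IP^2$. We may assume that this map is a morphism on $\tZ$. Write $L\sim_\IQ F+G+D$, where $F$ and $G$ are the hyperplane classes of the two factors and $D\ge0$ is the fixed part. The non-exceptional components of $D$ have integer coefficients.

Suppose that $M$ is nef, and that $L-M$ is $\IQ$-linearly equivalent to an effective divisor containing a non-exceptional prime divisor $D'$ with coefficient at least $1$. Then $\vol(L-tD')\ge((1-t)L+tM)^m$ for $0\le t\le1$. Integrating and using \eqref{eq:AS}, we get
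\begin{equation}\label{eq:nef}
\Big(1+\frac1m\Big)^2=\frac{m+1}\lambda\ge1+\deg M+\frac12L^{m-2}M^2.
\end{equation}
Pencils in $|F|$ and $|G|$ give sections of $\Omega^1_{\tZ}(2F)$ and $\Omega^1_{\tZ}(2G)$. By \eqref{eq:slope}, $\deg(F+G)\ge\lambda/m\ge\frac45$. If $D$ had a non-exceptional component, \eqref{eq:nef} with $M=F+G$ would give $\frac{25}{16}\ge\frac95$. So $D$ is exceptional, and $\deg F+\deg G=1$. Adding \eqref{eq:nef} for $M=F$ and $M=G$, we obtain
\[
2\Big(1+\frac1m\Big)^2\ge3+\frac12L^{m-2}G^2.
\]
This is impossible for $m\ge5$. For $m=4$ it gives $L^2G^2\le\frac14$.

In that case let $\Gamma$ be a component of a general fiber of $\tZ\to\IP^1\times\IP^2$. It is a smooth curve with trivial normal bundle, $A_Z(\ord_\Gamma)=3$, and $L\cdot\Gamma\le LFG^2\le L^2G^2\le\frac14$. Vanishing to order $pt$ along $\Gamma$ imposes at most $\frac16t^3(L\cdot\Gamma)p^4+O(p^3)$ conditions on $H^0(pL)$. So the corresponding graded linear series has volume at least $2-t^3$, and $S(L;\ord_\Gamma)\ge\frac34\,2^{1/3}>\frac{15}{16}$. As $\lambda=\frac{16}5$, this contradicts \eqref{eq:AS}.
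\end{proof}

\begin{rmk}\label{rmk:pairs}
We apply this to families of log Fano pairs $(\CZ,c\,\CC)\to B$ which lie in $\CU$ over $B\setminus\{0\}$. Locally over $B$ we have $\CC\sim d\CL$, so $K_\CZ$ is $\IQ$-Cartier. Moreover $m\,\delta(Z)\ge(m-cd)\,\delta(Z,c\,\CC_0)$. If the right side exceeds $\frac{m^2}{m+1}$, then $\CZ$ is a family of normal quadrics, and $\CC$ is cut out by a family of forms of degree $d$. For a test configuration, the embedding and the equations can be chosen equivariant.
\end{rmk}

\subsection{K-stability of $(H,cC)$ for smooth $C$}

Let $(H,C)\in\CU$. Consider a one-parameter subgroup acting diagonally on coordinates $x_0,\dots,x_{m+1}$, and shift its weights $w_i$ so that $\sum w_i=0$. For a form $F$, let $w(F)$ be the least weight of a monomial of $F$. Let $(\CH,\CC)\to\IP^1$ be the compactified test configuration, with hyperplane class $h$ and fiber class $\mathsf f$. In the ambient projective bundle, $h^{m+2}=0$, the relative canonical class is $-(m+2)h$, and $\CH\sim2h-w(q)\mathsf f$. Also $h^m\cdot\CC=-w(\Ch_C)$ by \cite{Mum77}. Intersecting on $\CH$, we find
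\begin{equation}\label{eq:fut}
\begin{split}
\Fut_c(w)&:=\frac12\Big((K_{\CH/\IP^1}+c\,\CC)\cdot h^m+\frac{m(m-cd)}{m+1}h^{m+1}\Big)\\
&\phantom{:}=-\frac12\Big(\frac{m+2-mcd}{m+1}\,w(q)+c\,w(\Ch_C)\Big).
\end{split}
\end{equation}
This is half the Hilbert-Mumford weight for $\Lambda_c$. If $\CH$ is normal, it is the Futaki invariant. Otherwise it is strictly larger than the Futaki invariant of the normalization, because of the conductor. If $\CC$ is cut out on $\CH$ by $t^{-w(f)}f(t^wx)$, then $w(\Ch_C)=d\,w(q)+2w(f)$.

Inequalities of the following kind are due to Benoist \cite{Ben14}. The case we need has a short proof.

\begin{lem}\label{lem:weights}
If $\{q=f=0\}$ is a smooth complete intersection and $w\ne0$, then $d\,w(q)+2w(f)<0$.
\end{lem}

\begin{proof}
Put $N=m+1$ and order the weights as $w_0\le\dots\le w_N$. Let $\kappa_1\le\kappa_2$ be the two numbers $w(q)/2$ and $w(f)/d$. We must show that $\kappa_1+\kappa_2<0$. Let $\Pi_i=\{x_{i+1}=\dots=x_N=0\}$. If $F\in\{q,f\}$, $i\le j$, and one of $\partial_0F,\dots,\partial_jF$ is non-zero on $\Pi_i$, then
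\begin{equation}\label{eq:half}
w(F)\le(\deg F-1)w_i+w_j\le\deg F\cdot\frac{w_i+w_j}2.
\end{equation}

Let $1\le i\le j$ with $i+j=N+1$, and fix $F\in\{q,f\}$. The other form and $\partial_{j+1}F,\dots,\partial_NF$ are $i$ forms of positive degree, so they have a common zero on $\Pi_i$. By Euler's identity and smoothness, $\dif F$ does not vanish there. So \eqref{eq:half} holds for both forms. Summing over these pairs gives $N\kappa_2\le-w_0$.

Let $0\le i\le j$ with $i+j=N-1$. Suppose that $\partial_0,\dots,\partial_j$ of both forms vanish on $\Pi_i$. Then $\Pi_i\subset C$, and on $\Pi_i\cong\IP^i$ the Jacobian matrix has at most $i+1$ non-zero columns. Its $2\times2$ minors generate a proper homogeneous ideal of height at most $i$. So they have a common zero, contradicting smoothness. Thus \eqref{eq:half} holds for one of the forms, and summing gives $N\kappa_1\le-w_N<0$.

If $w_0+w_N>0$, the two bounds suffice. If the point $\Pi_0$ is not on $C$, then $\kappa_1=w_0$, and $\kappa_1+\kappa_2\le(1-\frac1N)w_0<0$. In the remaining case, both differentials are non-zero at $\Pi_0$, so $\kappa_2\le\frac12(w_0+w_N)\le0$.
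\end{proof}

\begin{thm}\label{thm:smooth}
Let $(H,C)\in\CU$ with $C$ smooth. Put $c_*=0$ if $H$ is smooth, and $c_*=\frac1{md}$ otherwise. Then $(H,cC)$ is K-stable for all real $c$ with $c_*<c<\frac m{(m+1)d}$.
\end{thm}

\begin{proof}
If $H$ is singular, it is the cone over a smooth quadric. So $(H,c_*C)$ is K-semistable in both cases, by Lemma \ref{lem:ends}(3). Put
\[
\tau(c)=\inf_\mu\frac{A_H(\mu)-c\,\mu(C)}{S(L;\mu)}.
\]
This function is continuous on $[0,1)$, since $0\le\mu(C)\le A_H(\mu)$.

Let $c$ be a rational number in the given range, and suppose that $\frac{m^2}{m+1}<\tau(c)\le m-cd$. By (K3) there is a non-trivial special test configuration with $\Fut_c\le0$ whose central fiber has $\delta=\tau(c)/(m-cd)$. By Remark \ref{rmk:pairs}, it is given by weights $w\ne0$, and $w(\Ch_C)=d\,w(q)+2w(f)$ for a suitable equation $f$ of $C$. The affine function $c'\mapsto\Fut_{c'}(w)$ is non-negative at $c_*$. By \eqref{eq:fut} and Lemma \ref{lem:weights}, it is positive at $c'd=1+\frac2m$. So it is positive at $c$, a contradiction.

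By continuity, the interval $[c_*,\frac m{(m+1)d})$ is the disjoint union of the closed subsets $\{\tau(c)\ge m-cd\}$ and $\{\tau(c)\le\frac{m^2}{m+1}\}$. The first contains $c_*$, so the second is empty. Hence $\tau(c)>m-cd$ for all rational $c$ in the given range. The statement for real $c$ follows because $\beta_c$ is affine in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both parts satisfy $(*)$ with $\iota=m$, where $a=1$ for $Q$ and $(k,a)=(1,2)$ for $\IP^n$. By Lemma \ref{lem:c0}, $0<c_0d<\frac m{m+1}$, and $c_0d>\frac13\ge\frac1m$ if $m\ge3$. By Theorem \ref{thm:smooth}, $(H,c_0C)$ is K-stable unless $m=2$ and $H$ is singular. If $m=2$, then $(*)$ forces $(k,a,d)=(1,1,2)$, so this case is No.~2.23(b). Theorem \ref{thm:criterion} finishes the proof.
\end{proof}

\subsection{The weighted K-moduli space of $(X_0,\xi_0)$}

The space $\CU$ is a projective bundle over the space of normal quadrics. So it maps homeomorphically onto the open subset of $\CP$ where $q$ has rank at least $3$. We argue by the moduli continuity method, as in \cite{ADL23}.

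\begin{prop}\label{prop:git}
Let $0<cd<\frac m{m+1}$. Every GIT-semistable point of $(\CP,\Lambda_c)$ lies in $\CU$. A point of $\CU$ is GIT-semistable (GIT-polystable) if and only if $(H,cC)$ is K-semistable (K-polystable).
\end{prop}

\begin{proof}
By \eqref{eq:fut} and (K4), K-semistability implies GIT-semistability.

Assume first that $c$ is rational. If $(H,cC)$ is K-polystable and $\Fut_c(w)=0$, then $\CH$ is normal and the test configuration is a product. So the limit point lies in the same orbit. Thus K-polystability implies GIT-polystability.

Let $\mathbf x\in\CP$ be GIT-polystable. Choose a map from a smooth pointed curve $(B,0)$ to $(\CP,\mathbf x)$ which sends $B\setminus\{0\}$ to pairs with $H$ and $C$ smooth. These are K-stable by Theorem \ref{thm:smooth}. By (K3), after a finite base change the family has a K-polystable limit. By Remark \ref{rmk:pairs}, the completed family is given near $0$ by a map to $\CU$, with a GIT-polystable central point $\mathbf x'$. The two maps to the GIT quotient agree away from $0$, hence at $0$. So the closed orbits of $\mathbf x$ and $\mathbf x'$ coincide. Therefore $\mathbf x$ lies in $\CU$ and is K-polystable.

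A GIT-semistable point has a polystable point in its orbit closure. By openness of $\CU$ and (K1), it lies in $\CU$ and is K-semistable.

Now let $c$ be irrational. By the Hilbert-Mumford criterion, the semistable locus changes only at finitely many rational values of the parameter. So the GIT notions are constant on an open interval $J\ni c$. A GIT-semistable pair is K-semistable at the rational points of $J$, hence on all of $J$. Each $\beta_{c'}(\mu)$ is then a non-negative affine function of $c'\in J$, which vanishes everywhere or nowhere. So K-polystability is also constant on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Combine Lemma \ref{lem:c0}(2) with Propositions \ref{prop:equiv} and \ref{prop:git}. It remains to see that $(X_0,\xi_0)$ determines $(H,C)$. Consider the weight decomposition of the anticanonical ring for the group $\IG_m$ generated by $\xi_0$. By \eqref{eq:weights}, the part of weight $0$ has $\Proj$ equal to $H\times\IP^{k-1}$. The product of the parts of weights $1$ and $-1$ has base scheme $C\times\IP^{k-1}$. The linear system of this divisor gives the projection to $H$.
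\end{proof}

\section{Optimal degenerations when $H$ is a cone}

We use the notation of Theorem \ref{thm:cone}. Here $\iota=m+2-b\ge d\ge2$, and $V$ is a smooth Fano hypersurface. Since $Y$ is smooth at $o$ and $o\notin C$, we may write
\[
Y=\{F_0(x)+u(w^{b-1}+\cdots)=0\},\qquad f=w^d+\cdots,
\]
where the omitted terms lie in $(u,x)$. The initial form of the equation of $Y$ is $F_0$ if $\xi>0$, and $F_0+uw^{b-1}$ if $\xi=0<\zeta$. Both are irreducible, so the weights do define a quasi-monomial valuation $v_{\xi,\zeta}$.

Suppose that $\zeta>0$. Let $Y'$ be the normal hypersurface defined by the initial form, and let $X'$ be its blowup along $(u,w^d)$. Along the center, $Y'$ is smooth and $u,w$ are part of a coordinate system. So $X'$ is normal. The initial form of $f$ is $w^d$, and the argument of Section \ref{sec:fiber} shows that $v_{\xi,\zeta}$ degenerates $X$ to $X'$. A basis of $H^0(X',-pK_{X'})$ consists of the forms
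\begin{equation}\label{eq:basis}
u^{p(1+s)}w^{py}\varphi(x),\qquad ps+\lfloor py/d\rfloor\ge0,
\end{equation}
where $\varphi$ runs through lifts of a basis of $H^0(V,p(\iota-s-y)L)$. The value of $v_{\xi,\zeta}$ on this form is $p(\xi+n\zeta+\xi s+\zeta z)$. So the weighted limiting distribution of $(s,y)$ is proportional to the integrand of $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The function $\Phi$ is strictly convex and proper on $\IR^2$, since $s=z=0$ is an interior point of the domain of integration. Let $(\xi,\zeta)$ be its minimizer on the quadrant, and let $\IE$ be the mean for the corresponding normalized integrand. Then $\IE[s]\le0$ with equality if $\xi>0$, and $\IE[z]\le0$ with equality if $\zeta>0$. For $\zeta=0$ the distribution of $s$ is that of $\IE_\xi$. So $(\xi,\zeta)\ne(0,0)$ by Lemma \ref{lem:c0}(1). We check the condition of Theorem \ref{thm:HL}.

{\bf Case (A). $\zeta=0$.} Then $\xi=\xi_0$, and
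\[
1\le\IE[y]=\IE\Big[ds_-+\frac\ell{m+1}\Big]=c_0d+\frac{\iota-c_0d}{m+1}.
\]
This says that $c_0d\ge\frac{b-1}m$. Also $c_0<c^+$, as in the proof of Corollary \ref{cor:general}. By Lemma \ref{lem:ends}, $(H,c_0C)$ is K-semistable, and Theorem \ref{thm:criterion} applies.

{\bf Case (B). $\xi,\zeta>0$.} The torus $\IG_m^2$ scales $u$ and $w$, and $X'$ is birational to the total space of $L\oplus L$ over $V$. By \eqref{eq:basis}, condition \eqref{eq:complete} holds on $V$ with $j=0$. We have $\bar\alpha=(\IE[s],\IE[y]-1)=0$. Since $V$ is K-semistable, Lemma \ref{lem:reduction} gives $\beta^g\ge0$.

{\bf Case (C). $\xi=0$.} The chart $w=1$ of $X'$ is $\IA^{m+1}_x$, on which $u=-F_0(x)$ and $\IG_m$ acts by scaling. Each non-zero weight space is a sum of spaces $F_0^j\cdot\IC[x]_{i-bj}$ with $i$ fixed. So it equals the one with the smallest $j$, and \eqref{eq:complete} holds for the pair $(\IP^m,V)$. We have $\bar\alpha=\IE[z]=0$. By Lemma \ref{lem:reduction}, it suffices to show that $(\IP^m,\bar\jmath\,V)$ is K-semistable.

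The invariant prime divisor $\{F_0=0\}\subset\IA^{m+1}$ induces $\ord_V$ on $\IP^m$. By \eqref{eq:basis} it has $S^g=\IE[1+s]\le1$. Hence
\[
0\le\beta_{\bar\jmath}(\ord_V)=1-\bar\jmath-\frac{m+1-b\bar\jmath}{b(m+1)},
\]
that is, $0\le\bar\jmath\le1-\frac{m+1-b}{bm}$. The pair $(\IP^m,cV)$ is K-semistable at both ends of this interval, by Lemma \ref{lem:ends}(2), hence at $\bar\jmath$.

Case (A) occurs for $b=2$ and all $m\ge3$, by Theorem \ref{thm:main} (take $d=m$, so that $C$ is not Fano). The other two cases occur in the next example.
\end{proof}

\begin{ex}
Let $Y=\{\sum x_i^b+uw^{b-1}+u^b=0\}$ and $d=\iota$. The Fermat hypersurface $V$ is K-semistable \cite[Corollary 4.17]{Zhu21}, and $C$ is Calabi-Yau. Let $m\to\infty$ with $\iota/m\to\gamma\in(0,\frac12)$. Substitute $r=\iota s+y$ and $\tau=(\xi+(b-1)\zeta)/\iota$. The domain of integration exhausts the quadrant $r,y\ge0$. By dominated convergence,
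\[
\iota^{2-m}\,\Phi\longrightarrow\int_0^\infty\!\!\int_0^\infty e^{-\tau(r-y)+\zeta(y-1)-y/\gamma}\,\dif r\,\dif y=\frac{e^{-\zeta}}{\tau(\gamma^{-1}-\tau-\zeta)}
\]
on the region where both factors of the denominator are positive. The limit has its unique minimum at $(\tau,\zeta)=(1,\gamma^{-1}-2)$. By convexity, the minimizer of $\Phi$ on $\IR^2$ satisfies
\[
\zeta\to\gamma^{-1}-2>0,\qquad\xi/m\to3-\gamma-\gamma^{-1}.
\]
If $\gamma>\frac{3-\sqrt5}2$, we are in Case (B) for large $m$. If $\gamma<\frac{3-\sqrt5}2$, the minimizer on the quadrant lies on its boundary. Case (A) is excluded, since $c_0d<\frac\iota{m+1}<\frac{b-1}m$ for large $m$. So we are in Case (C), as for No.~2.23(b).
\end{ex}

\section{The delta invariants}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Put $M_\pm=\IE_0[s_\pm]$ and $\sigma=S(\ord_H)=1+M_+-M_->1$. By (K1), $\delta(X_0)\le\delta(X)\le1/\sigma$. By \cite{Zhu21}, it suffices to show that $\sigma A_{X_0}(v)\ge S(v)$ for all $\IG_m$-invariant divisorial valuations $v$.

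We use Lemma \ref{lem:reduction} with $g=1$. A general section of weight $-p$ has value $p(\mu(C)-\eta-\theta)\ge0$. So $\theta+\eta\le\mu(C)$, and
\begin{equation}\label{eq:delta}
\sigma A_{X_0}(v)-S(v)\ge\sigma A_H(\mu)-M_+\,\mu(C)-\IE_0[\ell]\,S(L;\mu).
\end{equation}
The functions $s_-$ and $e^{-\xi_0s}$ are non-increasing, and $s_+/(1+s)$ is non-decreasing. Chebyshev's integral inequality, for the measures $\rho\,\dif s$ and $(1+s)\rho\,\dif s$, gives $M_-\le c_0\le M_+/\sigma$. Equivalently, $t=\frac{c_0-M_-}{1-c_0}$ satisfies $0\le t\le\sigma-1$. Since $\IE_0[\ell]=\iota-a(\sigma-1)-dM_-$, the right side of \eqref{eq:delta} equals
\[
(1+t)\beta_{c_0}(\mu)+(\sigma-1-t)\big(A_H(\mu)-\mu(C)\big)+\big(t(\iota-d)+a(\sigma-1)\big)S(L;\mu).
\]
The first term is non-negative by Theorem \ref{thm:criterion}. In particular $H$ is klt, so $(H,C)$ is lc and the second term is non-negative. The coefficient in the third term is at least $t(\iota-d+a)\ge0$. Hence $\delta(X)=1/\sigma$.

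For $X=\Bl_CQ$, evaluating $\int\ell^{n-1}\dif s\big/\int(1+s)\ell^{n-1}\dif s$ gives the stated formula. By Theorem \ref{thm:main} it applies to all members outside No.~2.23(b). For that family it gives $\frac{12}{13}$, which is the value proved in \cite{MW24}.
\end{proof}

\begin{rmk}\label{rmk:k3}
Let $X=\Bl_CQ$ with $k=3$, and let $d\to\infty$ with $n>3d$. Then $\rho/m^m$ converges, with domination, to $(s+3)^2e^{-s}$ for $s>0$ and to $0$ for $s<0$. So $\IE_0[s]\to\frac{27}{17}$, and $S(\ord_H)/A_X(\ord_H)\to\frac{26}{17}$. A section of $-pK_X$ with $\ord_H\ge p(k+s)$ vanishes along the exceptional divisor $E$ to order at least $ps$. Hence $S(E)/A_X(E)\ge\IE_0[s]$. For large $d$, the $\BH$-minimizer therefore does not compute $\delta(X)$.
\end{rmk}

\end{document}
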